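# The free massive boson as a functorial field theory: an elementary proof in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kandel proved that the free massive boson defines a functorial quantum field theory on Riemannian bordisms of even dimension. His proof uses pseudodifferential calculus, a composition law in Fock space, and the Burghelea–Friedlander–Kappeler gluing theorem with Lee's value of its constant. We give a short proof that uses none of these. It consists of a one-dimensional estimate on a collar, followed by limits of two finite-dimensional identities: the Gaussian integral and Schur's determinant formula. The proof works in every dimension and also covers self-gluing.

## 1. Introduction

### Setting

Fix $d\ge1$ and $m>0$. The objects of the semicategory $d$-RBord are closed oriented Riemannian $(d-1)$-manifolds. A morphism $\Sigma:Y_0\to Y_1$ is a compact oriented Riemannian $d$-manifold with boundary $\overline{Y_0}\sqcup Y_1$ and a product metric near the boundary. Composition is gluing. A *functorial quantum field theory* (FQFT) is a functor from $d$-RBord to Hilbert spaces that takes disjoint unions to tensor products.

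All manifolds may carry a Euclidean vector bundle with a metric connection, of product type near the boundary. Then "function" means "section", and $\Delta=\nabla^*\nabla$. Orientations will play no role.

For a compact manifold $X$, let $\zeta_X(s)=\sum\mu^{-s}$, summed over the eigenvalues of $\Delta_X+m^2$ with Dirichlet boundary conditions. Put
$$\operatorname{Det}X=e^{-\zeta_X'(0)}.$$

For a closed $(d-1)$-manifold $Y$, let $e_1,e_2,\dots$ be an orthonormal eigenbasis of $\Delta_Y+m^2$, with eigenvalues $\omega_j^2$, where $0<\omega_1\le\omega_2\le\cdots$. For $f=\sum f_je_j$, the norm of the Sobolev space $H^s(Y)$ is given by $\|f\|_s^2=\sum\omega_j^{2s}f_j^2$.

For a bordism $\Sigma$ and $f\in H^{1/2}(\partial\Sigma)$, put
$$q(u)=\int_\Sigma\big(|\nabla u|^2+m^2|u|^2\big),\qquad Q_\Sigma(f)=\min\{q(u):u\in H^1(\Sigma),\ u|_{\partial\Sigma}=f\}.$$
By Green's formula, $Q_\Sigma$ is the quadratic form of the Dirichlet-to-Neumann operator $D_\Sigma$.

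### Known results

Kandel [K] assigns to $Y$ the Fock space $\operatorname{Sym}^*H^{1/2}(Y)^\vee$. To $\Sigma$ he assigns the vector
$$E(\Sigma)=(\operatorname{Det}\Sigma)^{-1/2}\,{\det}_\zeta(2D_\Sigma)^{-1/4}\,\frac{\mathcal E(A_\Sigma)}{\|\mathcal E(A_\Sigma)\|}\tag{1}$$
in the Fock space of $\partial\Sigma$, read as a Hilbert–Schmidt operator. Here $\alpha_\Sigma$ is the positive operator on $H^{1/2}(\partial\Sigma)$ that represents $Q_\Sigma$, $A_\Sigma=(1-\alpha_\Sigma)(1+\alpha_\Sigma)^{-1}$, and $\mathcal E(A)=\operatorname{Exp}(A/2)$.

His main theorem [K, Theorems 1.2, 1.3 and 3.10] says that these operators compose up to a nonzero constant, and that they form an FQFT when $d$ is even. He also treats flat bundles. For odd $d$ he obtains other theories, by dimensional reduction from $d+1$.

For $d=2$ there are further proofs of free-field gluing, as parts of work on interacting theories. They are due to Pickrell [P], Kandel–Mnev–Wernli [KMW] and Lin [Lin], and in the massless case to Guillarmou–Kupiainen–Rhodes–Vargas [GKRV]. To obtain exact gluing, [K], [KMW] and [Lin] all quote the determinant gluing theorem of Burghelea–Friedlander–Kappeler [BFK]. Its constant was computed for product collars by Lee [Lee].

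### Results

Let $\gamma_Y$ be the Gaussian probability measure
$$d\gamma_Y(f)=\prod_j\sqrt{\omega_j/\pi}\;e^{-\omega_jf_j^2}\,df_j$$
on $H^{-d}(Y)$. Define
$$K_\Sigma(f)=\exp\Big(\tfrac12\|f\|_{1/2}^2-\tfrac12Q_\Sigma(f)\Big),\qquad Z_\Sigma=(\operatorname{Det}\Sigma)^{-1/2}(\operatorname{Det}\partial\Sigma)^{-1/8}K_\Sigma .$$

**Theorem A.** *For every $d\ge1$, $Z_\Sigma$ extends to a continuous function on $H^{-d}(\partial\Sigma)$ that lies in $L^2(\gamma_{\partial\Sigma})$. Suppose that $\partial\Sigma'=\partial\Sigma\sqcup Y\sqcup Y$, and that $\Sigma$ is obtained from $\Sigma'$ by identifying the two copies of $Y$. Then for every $f\in H^{-d}(\partial\Sigma)$,*
$$\int Z_{\Sigma'}(f,y,y)\,d\gamma_Y(y)=Z_\Sigma(f).\tag{2}$$
*The spaces $L^2(\gamma_Y)$ and the integral operators with kernels $Z_\Sigma$ form an FQFT. The operators are trace class, and a closed $\Sigma$ has the value $\det_\zeta(\Delta_\Sigma+m^2)^{-1/2}$.*

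**Theorem B.** *Under the Wiener–Itô–Segal isomorphism,*
$$E(\Sigma)=2^{-\zeta_{\partial\Sigma}(0)/4}Z_\Sigma .$$
*Hence, for a composition along $Y$,*
$$E(\Sigma_2)E(\Sigma_1)=2^{-\zeta_Y(0)/2}E(\Sigma_2\circ\Sigma_1).$$
*For even $d$ we have $E=Z$, so $E$ is an FQFT.*

Theorem A is the construction. Theorem B is needed only to identify it with (1). Together they give Kandel's theorem for his own operators, including the bundle case.

### What is new

The main contribution is the proof, which has three lemmas.

| Ingredient in [K] | Replacement |
|---|---|
| $D_\Sigma-(\Delta_{\partial\Sigma}+m^2)^{1/2}$ is smoothing (symbol calculus, quoted from [Lee]) | A minimization on an interval (Lemma 1) |
| Block formula for gluing $D_\Sigma$, Cayley and Segal–Bargmann transforms, composition in Fock space | One Gaussian integral (Lemma 2) |
| The BFK theorem, Lee's constant, multiplicativity of zeta and Fredholm determinants (all quoted) | Schur's formula for matrices and one Mellin transform (Lemma 3) |

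No gluing theorem is quoted. Lemma 3 is a form of the BFK–Lee formula, and we prove it from the min–max principle, without resolvents, symbols or asymptotic expansions of determinants.

The statement also goes beyond [K]. Gluing is exact in odd dimensions, self-gluing is allowed, and connections need not be flat. The odd-dimensional normalization could alternatively be deduced by combining [K] with Lee's constant.

Several ideas have antecedents. Kernels of the form $K_\Sigma$ are used for $d=2$ in [KMW, GKRV]. Lemma 1 is the Dirichlet–Neumann bracketing familiar for Steklov eigenvalues [CGGS, §2.7]. Reshetikhin and Vertman [RV] prove the finite-dimensional determinant gluing formula for combinatorial Laplacians and compare it with [BFK]. Fixing a constant by sending the mass to infinity is an idea from [BFK], and Kalvin [Kal] uses it with a relative determinant that tends to $1$. The combination of zeta functions in Lemma 3 appears in [KL]. The alternating sum over masses is due to Pauli and Villars [PV].

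## 2. Standard facts

The proof of Theorem A uses three textbook results.

**(F1) Spectrum** [G, Chapter 1]. If $\dim X\le d$, the eigenvalues of $\Delta_X+m^2$ satisfy $\mu_j\ge\kappa j^{2/d}$ for some $\kappa>0$. The function $\zeta_X$ extends meromorphically to $\mathbb C$ and is regular at $0$.

**(F2) Traces** [T, Chapter 4]. Restriction $H^1(\Sigma)\to H^{1/2}(\partial\Sigma)$ is bounded and onto, with kernel $H^1_0(\Sigma)$. In the situation of Theorem A, $H^1(\Sigma)$ consists of the elements of $H^1(\Sigma')$ whose two traces on $Y$ agree.

**(F3) Min–max** [RS, §§XIII.1–2]. Let $q$ be a closed positive quadratic form whose domain $V$ embeds compactly in $L^2$. For a subspace $N\subset V$, put
$$\mu_j(N)=\inf_{N'\subset N,\ \dim N'=j}\ \max_{0\ne u\in N'}\frac{q(u)}{\|u\|_{L^2}^2},$$
with $\mu_j(N)=\infty$ if $j>\dim N$. The $\mu_j(V)$ are the eigenvalues of $q$. If subspaces $V_n$ increase and have dense union in $V$, then $\mu_j(V_n)\downarrow\mu_j(V)$.

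By (F1), $\sum\omega_j^{-2d-1}<\infty$, so $\gamma_Y$ is indeed carried by $H^{-d}(Y)$. It is rotation invariant in each eigenspace, so it does not depend on the basis. By (F2), the minimizer defining $Q_\Sigma(f)$ exists and is linear in $f$: it is the extension of $f$ that is $q$-orthogonal to $H_0^1(\Sigma)$.

We also use two finite-dimensional identities, both proved by completing the square. The determinant of a quadratic form means that of its symmetric matrix. If $p$ is a quadratic polynomial on $\mathbb R^n$ with positive definite quadratic part $p_2$, then
$$\int_{\mathbb R^n}e^{-p(y)/2}\,dy=(2\pi)^{n/2}(\det p_2)^{-1/2}e^{-(\min p)/2}.\tag{Gauss}$$
If $p$ is a positive definite quadratic form on $\mathbb R^a\oplus\mathbb R^n$ and $\bar p(y)=\min_up(u,y)$, then
$$\det p=\det(p|\mathbb R^a)\cdot\det\bar p.\tag{Schur}$$

We write $W_n=\operatorname{span}(e_1,\dots,e_n)$, and $P_n$ for the orthogonal projection onto $W_n$. Determinants on $W_n$ are taken in the basis $e_j$. For $d=1$ there are only finitely many $e_j$, and $W_n$ is eventually constant.

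## 3. The collar estimate

Choose a product collar $[0,\varepsilon]\times\partial\Sigma$ in $\Sigma$. Let $\omega_j,e_j$ refer to $\partial\Sigma$, and put $t_j=\tanh(\varepsilon\omega_j)$.

**Lemma 1.** *For $f\in H^{1/2}(\partial\Sigma)$,*
$$\sum_j t_j\,\omega_jf_j^2\ \le\ Q_\Sigma(f)\ \le\ \sum_j t_j^{-1}\omega_jf_j^2 .$$

*Proof.* On the collar write $u=\sum u_j(r)e_j$. The collar contributes
$$\sum_j\int_0^\varepsilon\big(u_j'(r)^2+\omega_j^2u_j(r)^2\big)\,dr$$
to $q(u)$. Subject to $u_j(0)=f_j$, the $j$-th integral is minimized by a multiple of $\cosh\omega_j(\varepsilon-r)$, and the minimum is $t_j\omega_jf_j^2$. Discarding the rest of $\Sigma$ gives the lower bound.

For the upper bound, take $u_j=f_j\sinh(\omega_j(\varepsilon-r))/\sinh(\omega_j\varepsilon)$, whose integral is $t_j^{-1}\omega_jf_j^2$, and extend $u$ by zero. ∎

Since $t_j^{\pm1}=1+O(e^{-2\varepsilon\omega_j})$, the lemma gives
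$$\big|\,Q_\Sigma(f)-\|f\|_{1/2}^2\,\big|\le C\|f\|_{-d}^2 .$$
By polarization, this difference extends to a continuous quadratic form on $H^{-d}(\partial\Sigma)$. Thus $K_\Sigma$ extends continuously as well. The lower bound in the lemma gives a continuous majorant, which we can integrate one coordinate at a time:
$$0<K_\Sigma(f)\le G_{\partial\Sigma}(f):=\exp\Big(\tfrac12\sum_j(1-t_j)\omega_jf_j^2\Big),\qquad \int G_{\partial\Sigma}^2\,d\gamma_{\partial\Sigma}=\prod_jt_j^{-1/2}<\infty.\tag{3}$$
In particular, $K_\Sigma\in L^2(\gamma_{\partial\Sigma})$.

## 4. Gluing the kernels

In this section and the next, $\Sigma$, $\Sigma'$ and $Y$ are as in Theorem A, and $\varepsilon$ is a collar width for $\Sigma'$. The symbols $\omega_j,e_j,t_j,W_n,P_n$ refer to $Y$. Put
$$S(y)=Q_{\Sigma'}(0,y,y),\qquad b_n=\frac{\det(S|W_n)}{\prod_{j\le n}2\omega_j}.$$
By Lemma 1, $S(y)$ lies between $\sum 2t_j\omega_jy_j^2$ and $\sum2t_j^{-1}\omega_jy_j^2$. The determinant is monotone on positive definite forms, so
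$$|\log b_n|\le\sum_j\log\coth(\varepsilon\omega_j)<\infty.\tag{4}$$

**Lemma 2.** *The limit $b=\lim b_n$ exists in $(0,\infty)$, and for every $f\in H^{-d}(\partial\Sigma)$,*
$$\int K_{\Sigma'}(f,y,y)\,d\gamma_Y(y)=b^{-1/2}K_\Sigma(f).$$

*Proof.* First let $f\in H^{1/2}(\partial\Sigma)$. For $y\in W_n$, the factor $e^{\|y\|_{1/2}^2}$ in $K_{\Sigma'}(f,y,y)$ cancels the exponential in the Gaussian density. Hence (Gauss) gives
$$\int K_{\Sigma'}(f,P_ny,P_ny)\,d\gamma_Y(y)=b_n^{-1/2}\exp\Big(\tfrac12\|f\|_{1/2}^2-\tfrac12\min_{y\in W_n}Q_{\Sigma'}(f,y,y)\Big).\tag{5}$$

Let $n\to\infty$. The integrand converges pointwise by continuity. By (3), it is bounded by the integrable function $G_{\partial\Sigma}(f)G_Y(y)^2$. So the left side of (5) tends to the integral in the lemma.

On the right, $Q_{\Sigma'}$ is continuous on $H^{1/2}$ by Lemma 1. The minimum therefore tends to
$$\inf_{y\in H^{1/2}(Y)}Q_{\Sigma'}(f,y,y),$$
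which equals $Q_\Sigma(f)$ by (F2).

Taking $f=0$ and using (4) shows that $b_n$ converges in $(0,\infty)$. The identity follows for $f\in H^{1/2}(\partial\Sigma)$. Both sides are continuous in $f\in H^{-d}(\partial\Sigma)$, the left side by the same domination. So it holds for all $f$. ∎

## 5. Gluing the determinants

**Lemma 3.** $\operatorname{Det}\Sigma=b\cdot\operatorname{Det}\Sigma'\cdot(\operatorname{Det}Y)^{1/2}$.

*Proof.* For $L\ge0$, a superscript $(L)$ indicates that $m^2$ is replaced by $m^2+L$. This replaces $\omega_j^2$ by $\omega_j^2+L$ and leaves the $e_j$ unchanged. Put $F(L)=\log b^{(L)}$. By (4) and dominated convergence,
$$|F(L)|\le\sum_j\log\coth\Big(\varepsilon\sqrt{\omega_j^2+L}\Big)\longrightarrow0\qquad(L\to\infty).\tag{6}$$

Put
$$c_k=(-1)^k\binom dk,\qquad g(x)=\sum_{k=0}^dc_k\log(1+kx).$$
We have $\sum_kc_kk^\ell=0$ for $0\le \ell<d$. Taylor expansion at $0$, and the identity $\sum_{k\ge1}c_k=-1$, give
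$$|g(x)|\le Cx^d\quad(x\ge0),\qquad g(x)=-\log x+O(1)\quad(x\to\infty).\tag{7}$$

*Step 1: Schur's formula.* Let $V=H^1_0(\Sigma)$ and $U=H^1_0(\Sigma')$. Then $\mu_j(V)$ and $\mu_j(U)$ are the Dirichlet eigenvalues of $\Delta+m^2$ on $\Sigma$ and $\Sigma'$. We claim that for every $L>0$,
$$\sum_{k=0}^dc_kF(kL)=\sum_jg\Big(\frac L{\mu_j(V)}\Big)-\sum_jg\Big(\frac L{\mu_j(U)}\Big)-\frac12\sum_jg\Big(\frac L{\omega_j^2}\Big).\tag{8}$$

Fix $L$. By (F2), restriction to $Y$ induces an isomorphism $V/U\cong H^{1/2}(Y)$, and
$$S^{(kL)}(y)=\min\{q^{(kL)}(u):u\in V,\ u|_Y=y\}.$$
Let $V_n$ be spanned by the minimizers for $y=e_1,\dots,e_n$ and $k=0,\dots,d$, together with the first $n$ terms of a fixed dense sequence in $U$. Put $U_n=V_n\cap U$, so that $V_n/U_n\cong W_n$.

The $U_n$ increase and have dense union in $U$. The $V_n$ increase and have dense union in $V$, because the closure of their union contains $U$ and has dense image in $V/U$.

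Choose a basis of $U_n$, and complete it to a basis of $V_n$ by lifts of $e_1,\dots,e_n$. By linearity, $V_n$ contains the minimizer of $q^{(kL)}$ for every $y\in W_n$. Thus (Schur) gives, for $0\le k\le d$,
$$\frac{\det(q^{(kL)}|V_n)}{\det(q^{(kL)}|U_n)}=\det(S^{(kL)}|W_n)=b_n^{(kL)}\prod_{j\le n}2\omega_j\Big(1+\frac{kL}{\omega_j^2}\Big)^{1/2}.\tag{9}$$
For a finite-dimensional $N\subset V$ with any fixed basis, simultaneous diagonalization of $q$ and the $L^2$ inner product shows that
$$\det(q^{(kL)}|N)=\det(q|N)\prod_j\Big(1+\frac{kL}{\mu_j(N)}\Big).$$

Take logarithms in (9), multiply by $c_k$, and sum over $k$. The terms independent of $k$ cancel, leaving
$$\sum_{k=0}^dc_k\log b_n^{(kL)}=\sum_jg\Big(\frac L{\mu_j(V_n)}\Big)-\sum_jg\Big(\frac L{\mu_j(U_n)}\Big)-\frac12\sum_{j\le n}g\Big(\frac L{\omega_j^2}\Big).$$
By (F3), $\mu_j(V_n)\downarrow\mu_j(V)$ and $\mu_j(U_n)\downarrow\mu_j(U)$. By (7) and (F1), the $j$-th term of each sum on the right is $O(L^dj^{-2})$, uniformly in $n$. Letting $n\to\infty$ proves (8).

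*Step 2: the Mellin transform.* Let $\Phi(L)$ be the common value in (8). The right side shows that $\Phi$ is continuous and is $O(L^d)$. The left side and (6) show that $\Phi(L)\to F(0)=\log b$ as $L\to\infty$.

Write $\widehat h(s)=\int_0^\infty h(x)x^{-s-1}dx$. By these bounds and (7), the integrals $\widehat\Phi$ and $\widehat g$ converge absolutely and are holomorphic for $0<\operatorname{Re}s<d$. The transform of $L\mapsto g(L/\mu)$ is $\mu^{-s}\widehat g(s)$. For $d/2<\operatorname{Re}s<d$, (F1) and Fubini's theorem let us transform (8) term by term:
$$\widehat\Phi(s)=\widehat g(s)\,\zeta(s),\qquad\text{where }\ \zeta=\zeta_\Sigma-\zeta_{\Sigma'}-\tfrac12\zeta_Y.$$
By meromorphic continuation, this holds on the whole strip $0<\operatorname{Re}s<d$.

Now let $s\downarrow0$. The integrals over $(0,1)$ stay bounded, while
$$\int_1^\infty x^{-s-1}dx=\frac1s,\qquad\int_1^\infty x^{-s-1}\log x\,dx=\frac1{s^2}.$$
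Hence $s\widehat\Phi(s)\to\log b$, and $s^2\widehat g(s)\to-1$ by (7). Dividing gives $\zeta(s)/s\to-\log b$. Thus $-\zeta'(0)=\log b$, which is the lemma. ∎

**Proof of Theorem A.** Continuity and square integrability were shown in §3. Since $\operatorname{Det}\partial\Sigma'=\operatorname{Det}\partial\Sigma\cdot(\operatorname{Det}Y)^2$, Lemmas 2 and 3 give
$$\int Z_{\Sigma'}(f,y,y)\,d\gamma_Y(y)=\Big(b\cdot\operatorname{Det}\Sigma'\cdot(\operatorname{Det}Y)^{1/2}\Big)^{-1/2}(\operatorname{Det}\partial\Sigma)^{-1/8}K_\Sigma(f)=Z_\Sigma(f).$$
This is (2).

All the definitions are invariant under isometries. Disjoint unions give product measures and product kernels, and hence tensor products. For $\Sigma:Y_0\to Y_1$, the kernel $Z_\Sigma$ defines a Hilbert–Schmidt operator $L^2(\gamma_{Y_0})\to L^2(\gamma_{Y_1})$. The composition law is (2) with $\Sigma'=\Sigma_1\sqcup\Sigma_2$.

Splitting off a collar writes the operator of a bordism with boundary as a product of two Hilbert–Schmidt operators, so it is trace class. If $\Sigma$ is closed, then $K_\Sigma=1$ and $\operatorname{Det}\varnothing=1$, so $Z_\Sigma=(\operatorname{Det}\Sigma)^{-1/2}$. ∎

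## 6. Identification with Kandel's operators

We now prove Theorem B. Let $Y=\partial\Sigma$, and drop the subscript $\Sigma$ from $K,Q,D,\alpha,A$. We compare first the directions of the two vectors, then their normalizations.

**The direction.** The $x_j=\sqrt{\omega_j}\,f_j$ are orthonormal coordinates on $H^{1/2}(Y)$, and $Q=\langle x,\alpha x\rangle$. Under $\gamma_Y$, the $\sqrt2\,x_j$ are independent standard normal variables.

The Wiener–Itô–Segal isomorphism [J, Chapter 4] is the unitary map $\operatorname{Sym}^*H^{1/2}(Y)^\vee\to L^2(\gamma_Y)$ with
$$\operatorname{Exp}(h)\longmapsto w_h=\exp\big(\sqrt2\langle h,x\rangle-\tfrac12|h|^2\big).$$
Here $h$ runs over finitely supported sequences, and the vectors $\operatorname{Exp}(h)$ span a dense subspace. Pairing a Fock vector with $\operatorname{Exp}(h)$ evaluates its power series at $h$. So $\mathcal E(A)$ is characterized by
$$\langle\mathcal E(A),\operatorname{Exp}(h)\rangle=e^{\langle h,Ah\rangle/2}.$$

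By (3) and dominated convergence, $K\circ P_n\to K$ in $L^2(\gamma_Y)$. Therefore (Gauss) gives
$$\begin{aligned}\frac{\langle K,w_h\rangle}{\langle K,1\rangle}&=\lim_{n\to\infty}\exp\Big(\max_{x\in\mathbb R^n}\big[\sqrt2\langle h,x\rangle-\tfrac12\langle x,(1+\alpha)x\rangle\big]-\tfrac12|h|^2\Big)\\&=\exp\Big(\langle h,(1+\alpha)^{-1}h\rangle-\tfrac12|h|^2\Big)=e^{\langle h,Ah\rangle/2}.\end{aligned}$$
So $K$ is a positive multiple of $\mathcal E(A)$, and the unit vector in (1) is $K/\|K\|$.

**The normalization.** Let $\sigma_j$ be the eigenvalues of $D$, and $\sigma_{j,n}$ those of $Q|W_n$, in increasing order. Both $\omega\tanh(\varepsilon\omega)$ and $\omega\coth(\varepsilon\omega)$ increase with $\omega$. So Lemma 1 and (F3) give
$$t_j\le\sigma_{j,n}/\omega_j\le t_j^{-1}\quad(j\le n),\qquad\sigma_{j,n}\to\sigma_j\quad(n\to\infty).$$
Since $\sum|\log t_j|<\infty$, the product $\delta=\prod_j\sigma_j/\omega_j$ converges to a positive number. By (Gauss) and dominated convergence,
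$$\|K\|^2=\lim_n\|K\circ P_n\|^2=\lim_n\prod_{j\le n}(\sigma_{j,n}/\omega_j)^{-1/2}=\delta^{-1/2}.$$

The same bounds give $\sigma_j/\omega_j=1+O(e^{-2\varepsilon\omega_j})$. Hence the series $\sum_j\big((2\sigma_j)^{-s}-(2\omega_j)^{-s}\big)$ converges locally uniformly on $\mathbb C$, and its derivative at $0$ is $-\log\delta$. Since $\sum_j(2\omega_j)^{-s}=2^{-s}\zeta_Y(s/2)$, it follows that
$${\det}_\zeta(2D)=\delta\cdot2^{\zeta_Y(0)}(\operatorname{Det}Y)^{1/2}.$$

Substitute these values in (1). The powers of $\delta$ cancel, and
$$E(\Sigma)=2^{-\zeta_Y(0)/4}(\operatorname{Det}\Sigma)^{-1/2}(\operatorname{Det}Y)^{-1/8}K=2^{-\zeta_{\partial\Sigma}(0)/4}Z_\Sigma .$$
The composition formula in Theorem B now follows from Theorem A, because zeta functions add under disjoint union.

Finally, on a closed odd-dimensional manifold the small-time expansion of the heat trace has no constant term, so the zeta function of a positive Laplace-type operator vanishes at $0$ [G, Chapter 1]. For even $d$ this gives $\zeta_{\partial\Sigma}(0)=0$, and hence $E=Z$. ∎
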